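\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tri}{\mathfrak{tri}}
\newcommand{\tg}{\widetilde{\fg}}
\newcommand{\og}{\overline{\fg}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oW}{\overline{W}}
\newcommand{\tD}{\widetilde{\Delta}^+}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

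\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\begin{document}
\title{Characters of intermediate Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The centraliser of an extremal element of a complex simple Lie algebra is
known as its intermediate algebra. We prove a Weyl character formula for these
non-reductive algebras, in all types. In the simply laced types the dimension
is a Jacobian determinant of basic invariants. We deduce that the dimension
formulae for the last three rows of the magic square hold in the sextonion
column for every highest weight. This includes the algebra $E_{7\frac12}$.
\end{abstract}
\maketitle

\section{Introduction}
Each of the last three rows of the Freudenthal magic square has a dimension
formula, found by Landsberg and Manivel \cite{triality}. For each highest
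weight $\lambda$ in a certain cone it is a rational function $d_m(\lambda)$ of
$m$, and the four columns are the values $m=1,2,4,8$. Westbury \cite{westbury}
and Landsberg and Manivel \cite{sextonions} used the sextonions to insert a
column at $m=6$. The three rows are then
\begin{equation}\label{magic}
\begin{tabular}{|c|c|c|c|c|} \hline
$m=1$ & $m=2$ & $m=4$ & $m=6$ & $m=8$ \\ \hline\hline
$A_2$ & $2A_2$ & $A_5$ & $A_5.H_{20}$ & $E_6$ \\ \hline
$C_3$ & $A_5$ & $D_6$ & $D_6.H_{32}$ & $E_7$ \\ \hline
$F_4$ & $E_6$ & $E_7$ & $E_7.H_{56}$ & $E_8$ \\ \hline
\end{tabular}
\end{equation}
Here $H_n$ is a Heisenberg algebra of dimension $n+1$ and the dot is a
semidirect product. Each new entry is the intermediate algebra $\tg$ of the
simple algebra $\fg$ on its right, and the last is also called $E_{7\frac12}$.
These algebras are not reductive, so Weyl's formula gives no reason for
$d_6(\lambda)$ to be the dimension of a module.

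In this paper we prove a Weyl character formula for the intermediate algebra of
every simple Lie algebra $\fg$ of rank at least two. Let $\alpha$ be a long
simple root at an end or at the branch point of the Dynkin diagram, and let
$\omega$ be its fundamental weight. Take $\tg$ to be the centraliser of the root
vector of $\alpha$. For any dominant weight $\lambda$ of $\fg$ let $M(\lambda)$
be the $\tg$-module generated by the highest weight vector. If $\fg$ is simply
laced the formula is
\begin{equation}\label{intro}
\ch M(\lambda)=
\frac{\frac12\sum_{w\in W}\sgn(w)\,(w\omega,\alpha)\,e^{w(\lambda+\trho)}}
{\prod_{\beta\in\tD}(e^{\beta/2}-e^{-\beta/2})}.
\end{equation}
This is an identity of functions on $\alpha^\perp$. The sum is over the Weyl
group of $\fg$, the set $\tD$ consists of the positive roots $\beta$ with
$(\beta,\alpha)\in\{0,-1\}$, and $\trho$ differs from $\rho$ by an explicit
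multiple of $\omega$. The statement for all types is Theorem~\ref{main}. From
it we obtain formulae for the dimension and the Dynkin index
(Theorem~\ref{dimension}). Then we show that
\[ \dim M(\lambda)=d_6(\lambda) \]
in all three rows and for every $\lambda$ for which $d_m(\lambda)$ is defined
(Theorem~\ref{square}).

For the classical algebras, formulae of Weyl type are due to Proctor
\cite{proctor} and Shtepin \cite{shtepin}. For the algebras in (\ref{magic}),
Landsberg and Manivel checked the value $m=6$ case by case on the Cartan powers
of some distinguished modules. They asked how far their dimension formulae
remain valid for intermediate algebras \cite{sextonions}. Theorem~\ref{square}
answers this for the three rows. More recently Lee, Sun and Wang \cite{lsw}
introduced a Weyl vector for $E_{7\frac12}$ and conjectured formulae for
dimensions and Casimir values. Their Weyl vector is our $\trho$ for the branch
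point of $E_8$, and we construct the seven fundamental modules which they
predict.

The proof uses one infinite dimensional $\fg$-module, which quantises a
Schubert variety in the adjoint variety. Such quantisations were studied by
Joseph \cite{joseph76,joseph98}. Proposition~\ref{quant} is essentially a case
of his results and we give a direct proof. The new step is to compute the
residues of the character of this module from a differential equation, and to
identify them with the local terms in a fixed point formula for $M(\lambda)$.
Alternating sums with a linear coefficient, as in (\ref{intro}), occur in the
characters of infinite dimensional modules for affine algebras \cite{kw,bkk}
and in the $S$-matrices of \cite{ave}. There are related character formulae for
finite $W$-algebras in \cite{losev}. We do not use these results.

Our general references are \cite{bk} for Schubert varieties and \cite{cg} for
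equivariant localisation. Simple roots are numbered as in Bourbaki.

\section{Intermediate Lie algebras}
In this section we define the modules and state the character formula.

Let $\fg$ be a complex simple Lie algebra of rank $r\ge2$, with Cartan
subalgebra $\fh$, roots $\Delta$, Weyl group $W$ and Weyl vector $\rho$. We
normalise the invariant form so that long roots have square length two, and use
it to identify $\fh$ and $\fg$ with their duals. Choose root vectors with
$(X_\beta,X_{-\beta})=1$, so that $[X_\beta,X_{-\beta}]=\beta$. Characters are
regarded as functions on $\fh$, and we put
$[\beta]=e^{\beta/2}-e^{-\beta/2}$.

Fix a long simple root $\alpha$ with fundamental weight $\omega$, and put
$E=X_\alpha$. The eigenspaces of $\alpha$ on $\fg$ are
\[ \begin{array}{ccccc}
-2 & -1 & 0 & 1 & 2 \\ \hline
\bC X_{-\alpha} & V & \og\oplus\bC\alpha & V & \bC E
\end{array} \]
where $\og$ is the centraliser of the triple $\{E,\alpha,X_{-\alpha}\}$. Its
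Cartan subalgebra is $\ft=\alpha^\perp$ and its Weyl group $\oW$ is the
stabiliser of $\alpha$. The intermediate algebra
$\tg=\og\oplus V\oplus\bC E$ is the centraliser of $E$.

\begin{defn}
Let $\lambda$ be a dominant integral weight of $\fg$ and let $v_\lambda$ be the
highest weight vector of the irreducible module $V(\lambda)$. Then
$M(\lambda)$ is the $\tg$-submodule $U(\tg)v_\lambda$.
\end{defn}

The algebra $\tg$ is independent of $\alpha$ up to conjugacy, but the modules
depend on $\alpha$. Note that $M(\lambda+\mu)$ is the Cartan product of
$M(\lambda)$ and $M(\mu)$, that is, the submodule of the tensor product
generated by $v_\lambda\otimes v_\mu$.

Let $\Gamma$ be the set of positive roots $\delta$ with $(\delta,\alpha)=-1$.
Since $\alpha$ is simple, the positive roots which pair to $1$ with $\alpha$
are $\Gamma+\alpha$, and the negative roots which pair to $-1$ are
$-\alpha-\Gamma$. In particular the weights of $\ft$ on $V$ are the
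restrictions of $\pm\Gamma$.

\begin{defn}
The set $\tD$ of positive roots of $\tg$ is the union of $\Gamma$ and the set
$\overline{\Delta}^+$ of positive roots orthogonal to $\alpha$. Define
functions on $\ft$ by
\[ D=\prod_{\delta\in\Gamma}[\delta],\qquad
\oR=\prod_{\beta\in\overline{\Delta}^+}[\beta],\qquad \tR=\oR D . \]
\end{defn}

For $u\in\oW$ we have $uD=\pm D$. We call $(\omega,\beta)$ the level of the
root $\beta$, and write $W_\omega$ for the stabiliser of $\omega$.

From now on we assume that \emph{$\alpha$ is an end or the branch point of the
Dynkin diagram}. There is such a long simple root in every type.

\begin{lem}\label{form}
There are constants $c$ and $c'$ such that, for all $a\in\fh$,
\begin{equation}\label{cdef}
\sum_{\beta>0}(\omega,\beta)(\beta,a)^2=2c\,(\omega,a)^2+c'(a,a).
\end{equation}
If $d$ is the distance from $\alpha$ to the branch point, then $c$ is given by
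\[ \begin{array}{c|cccccc}
\fg & A_r & B_r & C_r & D_r,\ E_r & F_4 & G_2 \\ \hline
c & (r+1)/2 & r-3/2 & 1/2 & d+1 & 3/2 & 2/3
\end{array} \]
\end{lem}

\begin{proof}
Let $q(a)$ be the left hand side of (\ref{cdef}). It is invariant under
$W_\omega$. If $\alpha$ is an end then $\omega^\perp$ is a non-trivial
irreducible representation of $W_\omega$, so $q$ has the stated form. In the
usual coordinates $q$ is
\[ (r+1)a_1^2+\sum a_i^2,\qquad (2r-3)a_1^2+2\sum a_i^2,\qquad
\Big(\sum a_i\Big)^2+(r+2)\sum a_i^2 \]
for $A_r$, $B_r$ and $C_r$. For $F_4$ and $G_2$, evaluating $q$ at $\omega$ and
at a root of level zero gives $(c,c')=(3/2,5)$ and $(2/3,10/3)$.

In types $D$ and $E$ take the smallest subdiagram $D_k$, $k\ge4$, which
contains $\alpha$. Let $\fh_0$ be its span and $W_0$ its Weyl group. The
positive roots outside $D_k$ are permuted by $W_0$, so the sum of their cubes
is a $W_0$-invariant trilinear form $\tau$. Write $\omega=\omega'+\omega''$
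with $\omega'\in\fh_0$ and $\omega''\perp\fh_0$. For $a\in\fh_0$ we have
$\tau(\omega',a,a)=0$, because $W_0$ has no cubic invariant on $\fh_0$, and
$\tau(\omega'',a,a)$ is a multiple of $(a,a)$. Hence on $\fh_0$ the form $q$
agrees with the corresponding form for $D_k$ up to a multiple of $(a,a)$.

For the first node of $D_k$ this form is $2(k-2)a_1^2+2\sum a_i^2$, which gives
$c=k-2=d+1$. For the branch point of $D_4$ it is $2(a_1+a_2)^2+4\sum a_i^2$. In
this last case $\omega^\perp\subset\fh$ is the sum of three irreducible
representations of $W_\omega$, and $q$ is a multiple of $(a,a)$ on each. Each
of them meets $\fh_0$, so the three multiples are equal and (\ref{cdef}) holds
with $c=1$.
\end{proof}

\begin{defn}
The Weyl vector of $\tg$ is $\trho=\rho-c\,\omega$.
\end{defn}

The coefficients in the character formula are integers $\nu(\mu)$ indexed by
the orbit $W\omega$. If $\fg$ is simply laced then
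\begin{equation}\label{nusl}
\nu(\mu)=(\mu,\alpha).
\end{equation}
Otherwise they are determined by
\begin{equation}\label{nuns}
\nu(s_\alpha\mu)=-\nu(\mu),\qquad \nu(u\omega)=uD/D\quad(u\in\oW),
\end{equation}
together with $\nu(\alpha)=0$ for $F_4$ and $\nu(\alpha)=-1$ for $G_2$. We
check in \S\ref{other} that these rules cover the orbit.

\begin{thm}\label{main}
For every dominant integral weight $\lambda$ we have, on $\ft$,
\begin{equation}\label{weyl}
\tR\cdot\ch M(\lambda)=
\frac12\sum_{w\in W}\sgn(w)\,\nu(w\omega)\,e^{w(\lambda+\trho)}.
\end{equation}
\end{thm}

\subsection{Examples}
For $C_r$ put $l_i=\lambda_i+r-i+\frac12$ and let $x_1,\dots,x_{r-1}$ be the
usual coordinates on the torus of $C_{r-1}$. The right hand side of
(\ref{weyl}) is the determinant whose $i$-th row is
\[ \big(x_1^{l_i}+x_1^{-l_i},\ \dots,\ x_{r-1}^{l_i}+x_{r-1}^{-l_i},\ 1\big). \]
This gives the odd symplectic characters of \cite{proctor}, restricted to
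$\ft$.

For $G_2$ let $\beta$ be the short simple root, let $z$ be the restriction of
$e^\beta$ and put $\{k\}=z^k-z^{-k}$. Multiplying out gives
$\tR=\{3\}-\{2\}-\{1\}$. If $\lambda$ has labels $a$ at $\alpha$ and $b$ at
$\beta$, then the right hand side of (\ref{weyl}) is
\begin{equation}\label{gtwo}
\{3a+2b+3\}-\{3a+b+2\}+\nu(\alpha)\{b+1\}.
\end{equation}
For $(a,b)=(0,1)$ we obtain the character of the five dimensional space of
imaginary sextonions.

For $D_4$ take $\alpha$ to be the branch point and $V(\lambda)$ to be the
octonions. Then $M(\lambda)$ is the kernel of $E$, which is the space of
sextonions. For the branch point of $E_6$, $E_7$ or $E_8$, and $\lambda$ the
highest root, $M(\lambda)$ is the adjoint representation of $\tg$.

\section{Extremal elements}
In this section we show that the functions on a certain cone of extremal
elements have, up to a shift, the character of a $\fg$-module.

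Let $G$ be the simply connected group of $\fg$, with Borel subgroup $B$ and
maximal torus $T$. Let $\cO$ be the closure of the orbit $G\cdot E$. Then
$\bP\cO=G/P$ is the adjoint variety, where $P$ has Lie algebra
$\tg\oplus\bC\alpha$. For $a,b\in\fg$ define a quadratic function on $\fg$ by
\[ Q_{a,b}(x)=2(x,a)(x,b)-([x,a],[x,b]). \]
By a theorem of Kostant these functions generate the ideal of $\cO$; see
\cite{garfinkle} or \cite[\S10.1]{kumar}. Since $Q_{a,a}(x)=Q_{x,x}(a)$, we
have $Q_{a,a}=0$ for $a\in\cO$.

Grade $\fg$ by level. Let $\fl$ be the Levi subalgebra in level zero and $\fu$
the sum of the positive levels. Each non-zero level is an irreducible
$\fl$-module. It also contains a long root, since if there are two root lengths
then the only positive levels are those of $\alpha$ and of the highest root.

Let $C$ be the closure of $B\cdot E$ and let $Y=\bP C$. This is a Schubert
variety in $G/P$, and the linear span of $C$ is $\fu$. By a theorem of
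Ramanathan, the ideal of a Schubert variety in the homogeneous coordinate ring
of $G/P$ is generated by linear forms \cite{ramanathan}, \cite[\S3.5]{bk}.
Hence $C=\fu\cap\cO$ and
\begin{equation}\label{ring}
\bC[C]=\bC[\fu]/(Q_{a,b}:a,b\in\fg).
\end{equation}

Let $\widehat Q_{a,b}\in U(\fg)$ be the symmetrisation of $Q_{a,b}$. For
$a,b\in\fh$ this is
\begin{equation}\label{qhat}
\widehat Q_{a,b}=2ab+\sum_{\beta>0}(\beta,a)(\beta,b)
(X_\beta X_{-\beta}+X_{-\beta}X_\beta).
\end{equation}

\begin{prop}\label{quant}
Let $L$ be the irreducible $\fg$-module with highest weight $-c\,\omega$. Then
$\widehat Q_{a,b}$ acts on $L$ as the scalar $-cc'(a,b)$ for all $a,b\in\fg$,
and
\[ \ch L=e^{-c\omega}\ch\bC[C]. \]
\end{prop}

\begin{proof}
Let $v$ be the highest weight vector and let $v^*$ be the linear form which is
$1$ on $v$ and zero on the other weight spaces. The algebra $\fl$ acts on $v$
and $v^*$ by opposite characters. So there is a symmetric endomorphism $A$ of
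$\fg$, commuting with $\fl$, such that
\[ (Aa,b)=v^*(\widehat Q_{a,b}v)+cc'(a,b). \]
We show that $A=0$. For $a,b\in\fh$, (\ref{qhat}) and (\ref{cdef}) give
\[ v^*(\widehat Q_{a,b}v)=2c^2(\omega,a)(\omega,b)
-c\sum_{\beta>0}(\omega,\beta)(\beta,a)(\beta,b)=-cc'(a,b). \]
So $A$ vanishes on $\fh$, and therefore on $\fl=\fh+[\fl,\fh]$. If $\beta$ is a
long root then $a=\beta+X_\beta-X_{-\beta}$ lies in $\cO$, so $(Aa,a)=0$. This
says that $(AX_\beta,X_{-\beta})=0$. Since $A$ is a scalar on each non-zero
level, and each of these contains a long root, $A=0$.

Let $I$ be the span of the elements $\widehat Q_{a,b}+cc'(a,b)$. It is stable
under the adjoint action, so $Iv$ is stable under the positive root vectors. If
$Iv$ were non-zero it would contain $v$, whereas $v^*(Iv)=0$. Hence $Iv=0$. The
vectors annihilated by $I$ form a submodule, so $IL=0$.

Now filter $L$ by the subspaces $U_k(\fg)v$. Then $\gr L$ is the quotient of
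$S(\fg)=\bC[\fg]$ by a $B$-stable ideal. This ideal contains the $Q_{a,b}$, and
it contains $\fl\oplus\fu$, whose zero set is $\fu$. By (\ref{ring}), $\gr L$
is a quotient of $\bC[C]$. Since $c>0$ the vectors $X_{-\alpha}^kv$ are all
non-zero. Since $\alpha$ is simple, the weight of $X_{-\alpha}^kv$ does not
occur in $U_{k-1}(\fg)v$. So no power of $X_{-\alpha}$ is in the ideal. These
powers are the only monomials in $\bC[\fu]$ whose weights are multiples of
$\alpha$, so the ideal vanishes at $E$. It is $B$-stable, so it vanishes on
$C$. Therefore $\gr L=\bC[C]$.
\end{proof}

\section{Residues}\label{residues}
In this section we compute the residues of $\Xi=\ch L$ along the long root
hyperplanes. These will be the coefficients $\nu(\mu)$.

Take a finite free resolution of $\bC[C]$ over $\bC[\fu]$ which is graded and
$T$-equivariant. Let $K(z)$ be the alternating sum of the characters of the
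generators, with a generator of degree $k$ weighted by $z^k$. Then
\begin{equation}\label{xi}
\Xi=\frac{e^{-c\omega}K(1)}{\prod_\beta(1-e^{-\beta})},
\end{equation}
where the product is over the roots of positive level. So $\Xi$ is a
meromorphic function on $\fh$ with at most simple poles along the root
hyperplanes. It is $W_\omega$-invariant because $C$ is stable under $\fl$. For
a root $\gamma$ and a function $F$ with such poles, let $\Res_\gamma F$ be the
restriction of $(\gamma,t)F(t)$ to $\gamma^\perp$.

\begin{prop}\label{rigid}
For every $w\in W$ the function $D\cdot\Res_\alpha(w\Xi)$ is constant.
\end{prop}

\begin{proof}
Write $\partial_a$ for the derivative in the direction $a\in\fh$. Let $F_+$ and
$F_-$ be the formal traces on $L$ of $X_\beta X_{-\beta}e^t$ and
$X_{-\beta}X_\beta e^t$. Then $F_+-F_-=\partial_\beta\Xi$. The trace of
$X_\beta X_{-\beta}$ on the weight space $\mu$ equals the trace of
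$X_{-\beta}X_\beta$ on the weight space $\mu-\beta$, so $F_+=e^\beta F_-$.
Hence $F_++F_-=\coth(\beta/2)\,\partial_\beta\Xi$. Taking the trace of
(\ref{qhat}) and using Proposition~\ref{quant} gives
\begin{equation}\label{pde}
2\partial_a\partial_b\Xi+\sum_{\beta>0}(\beta,a)(\beta,b)
\coth(\beta/2)\,\partial_\beta\Xi=0\qquad\text{if }(a,b)=0 .
\end{equation}
Each summand is unchanged when $\beta$ is replaced by $-\beta$. So this system
of equations is $W$-invariant, and it also holds for $w\Xi$.

Take $a=\alpha$ and $b\in\ft$. Then only the roots in $\Gamma$ and
$\Gamma+\alpha$ contribute to the sum. Put $\phi=\Res_\alpha(w\Xi)$. Near a
general point of $\ft$ the coefficient of $(\alpha,t)^{-2}$ in (\ref{pde}) is
\[ -4\partial_b\phi-2\sum_{\delta\in\Gamma}(\delta,b)\coth(\delta/2)\,\phi
=-4D^{-1}\partial_b(D\phi). \]
So $\partial_b(D\phi)=0$ for all $b\in\ft$.
\end{proof}

The constant depends only on $w\omega$, and we now \emph{define} $\nu$ by
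\begin{equation}\label{nudef}
\Res_\alpha(w\Xi)=\nu(w\omega)/D .
\end{equation}
It remains to show that these are the numbers in (\ref{nusl}) and
(\ref{nuns}). It is immediate that
\begin{equation}\label{nusym}
\nu(s_\alpha\mu)=-\nu(\mu),\qquad \nu(u\mu)=(uD/D)\,\nu(\mu)\quad(u\in\oW).
\end{equation}

\subsection{Local characters}
Let $Z$ be a closed $T$-stable subvariety of a smooth $T$-variety. Let $p$ be a
fixed point at which the tangent weights $\tau$ of the smooth variety are
non-zero. The local character is the rational function
\[ \psi(Z,p)=\frac{\sum_i(-1)^i\ch\Tor_i(\cO_{Z,p},\bC)}
{\prod_\tau(1-e^{-\tau})}, \]
where $\Tor$ is taken over the local ring of the smooth variety. It depends
only on the local ring of $Z$ with its action of $T$, and it is multiplicative
for products. If $Z$ is projective with finitely many fixed points and $\cL$ is
an equivariant line bundle, then the localisation theorem \cite[Chapter 5]{cg}
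states that
\begin{equation}\label{loc}
\sum_i(-1)^i\ch H^i(Z,\cL)=\sum_p\ch(\cL_p)\,\psi(Z,p).
\end{equation}

The fixed points of $Y=\bP(\fu\cap\cO)$ are the lines $[X_\gamma]$ for the long
roots $\gamma$ of positive level. We write $\psi(Y,\gamma)$ for the local
character.

\begin{lem}\label{local}
The function $\psi(Y,\gamma)$ has no pole along $\gamma^\perp$, and its
restriction to $\gamma^\perp$ is $e^{c\omega}\Res_\gamma\Xi$.
\end{lem}

\begin{proof}
Invert the coordinate $X_{-\gamma}$ in the resolution of $\bC[C]$ and take the
part of degree zero. This gives a free resolution of $\cO_Y$ on an affine chart
of $\bP\fu$, so
\[ \psi(Y,\gamma)=\frac{K(e^\gamma)}{\prod_{\beta\ne\gamma}(1-e^{\gamma-\beta})}. \]
Here $\beta$ runs over roots of positive level, so no factor vanishes
identically on $\gamma^\perp$. Now put $e^\gamma=1$ and compare with
(\ref{xi}).
\end{proof}

The point $[E]$ lies in the open $B$-orbit of $Y$, and the tangent weights
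there are $\Gamma$. Putting $\sigma=\sum_{\delta\in\Gamma}\delta$, we have
$\psi(Y,\alpha)=e^{\sigma/2}/D$ on $\ft$. So $\nu(\omega)=e^{\sigma/2-c\omega}$.
This is constant, and therefore
\begin{equation}\label{one}
\nu(\omega)=1,\qquad \sigma/2=c\,\omega\ \text{ on }\ft .
\end{equation}
The second equation says that, on $\ft$, the vector $\trho$ is half the sum of
$\tD$.

\subsection{Simply laced algebras}
First we show that $D$ is $\oW$-invariant. A reflection $s_\beta\in\oW$
permutes the pairs $\{\delta,-\alpha-\delta\}$, $\delta\in\Gamma$. Two pairs
which are exchanged contribute no sign to $s_\beta D$. A pair which is
preserved contributes a sign only if $s_\beta\delta=-\alpha-\delta$. This would
give $2\delta=\pm\beta-\alpha$, which is impossible as $\delta$ is long.

Hence for each root $\gamma$ there is a well defined function $D_\gamma=wD$ on
$\gamma^\perp$, where $w\alpha=\gamma$. By (\ref{nudef}) we have
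\[ \Res_\gamma\Xi=f(\gamma)/D_\gamma,\qquad f(w^{-1}\alpha)=\nu(w\omega). \]
We claim that $f(\beta+\gamma)=f(\beta)+f(\gamma)$ whenever $\beta$, $\gamma$
and $\beta+\gamma$ are roots.

Take a general point $t_0$ of $\beta^\perp\cap\gamma^\perp$. On the plane
through $t_0$ parallel to $\beta$ and $\gamma$ use the coordinates
$x=(\beta,t)$ and $y=(\gamma,t)$. Near $t_0$ we have $\Xi=H/xy(x+y)$ with $H$
holomorphic. Exactly one factor of $D_\beta$ vanishes at $t_0$, so
$D_\beta\sim\kappa y$ on the line $x=0$, for some $\kappa\ne0$. The reflections
$s_\gamma$ and $s_\beta$ fix $t_0$. Applying $s_\gamma$ gives
$D_{\beta+\gamma}\sim-\kappa y=\kappa x$ on the line $x+y=0$. Then applying
$s_\beta$ gives $D_\gamma\sim-\kappa x$ on the line $y=0$. The residues along
$x=0$ and $y=0$ now show that
\[ H=\kappa^{-1}\big(f(\beta)y-f(\gamma)x\big)+\text{higher terms}. \]
So the residue along $x+y=0$ has leading term $(f(\beta)+f(\gamma))/\kappa x$.
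This proves the claim.

By (\ref{one}), $f(\alpha)=1$. By (\ref{xi}), $f$ vanishes on the other simple
roots. Also $f(-\gamma)=-f(\gamma)$. Hence $f(\gamma)=(\omega,\gamma)$, and
this is (\ref{nusl}).

\subsection{Other algebras}\label{other}
The rules (\ref{nuns}) follow from (\ref{nusym}) and (\ref{one}). The first
rule gives $\nu(\mu)=0$ if $(\mu,\alpha)=0$, and reduces us to the case
$(\mu,\alpha)>0$. Suppose that $(w\omega,\alpha)=1$. The long roots of level
one are the extremal weights of an irreducible $\fl$-module, so
$w^{-1}\alpha\in W_\omega\alpha$. Therefore $w\omega\in\oW\omega$ and the second
rule applies.

A higher level occurs only for $F_4$ and $G_2$. There $\omega$ is the highest
root, and the only remaining weight is $\mu=\alpha$. For $F_4$ the group $\oW$
has an element $u$ which acts on $\ft$ by $-1$. Since $|\Gamma|=7$ we have
$uD=-D$, so $\nu(\alpha)=0$ by (\ref{nusym}). For $G_2$ we find $\nu(\alpha)$
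at the end of the next proof.

\section{Characters}
In this section we prove the character formula and derive the dimension
formulae from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z\subset G/B$ be the closure of $PB/B$. Since $P$ contains a Borel
subgroup, $Z$ is a Schubert variety. Let $\cL_\lambda$ be the line bundle whose
sections on $G/B$ are $V(\lambda)^*$. For any Schubert variety and dominant
$\lambda$, the higher cohomology of $\cL_\lambda$ vanishes and the restriction
map on sections is surjective \cite[\S3.1]{bk}. So $H^0(Z,\cL_\lambda)$ is dual
to the span of $Pv_\lambda$, which is $M(\lambda)$. By (\ref{loc}),
\begin{equation}\label{sum}
\ch M(\lambda)^*=\sum_{wB\in Z}e^{-w\lambda}\psi(Z,wB).
\end{equation}

Consider the closure of the $G$-orbit of $(B,[E])$ in $G/B\times G/P$. It is a
fibre bundle over $G/B$, with fibre $wY$ over $wB$. It is also a fibre bundle
over $G/P$, with fibre $Z$ over $[E]$. Both bundles are $T$-equivariantly
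trivial on the big cell around a fixed point. So $wB\in Z$ if and only if
$\gamma=w^{-1}\alpha$ has positive level, that is $(w\omega,\alpha)>0$. In this
case, computing the local character at $(wB,[E])$ in two ways gives
\[ \psi(Z,wB)\,\psi(G/P,[E])=\psi(G/B,wB)\cdot w\psi(Y,\gamma). \]
The two flag varieties are smooth, so this reads
\[ \psi(Z,wB)=
\frac{(1-e^{\alpha})\prod_{\delta\in\Gamma}(1-e^{-\delta})(1-e^{\alpha+\delta})}
{\prod_{\beta>0}(1-e^{w\beta})}\; w\psi(Y,\gamma). \]

Now we restrict to $\ft$. The denominator is
$(-1)^{|\Delta^+|}\sgn(w)e^{w\rho}\prod_{\beta>0}[\beta]$. Its factor
$[\alpha]$ cancels against $1-e^\alpha=-e^{\alpha/2}[\alpha]$, and the remaining
factors $[\beta]$ restrict to $\oR D^2$. The product over $\Gamma$ in the
numerator restricts to $(-1)^{|\Gamma|}D^2$. Put $N=|\tD|$, so that
$|\Delta^+|=N+|\Gamma|+1$. Then, on $\ft$,
\begin{equation}\label{term}
\psi(Z,wB)=(-1)^N\sgn(w)\,e^{-w\rho}\,w\psi(Y,\gamma)/\oR .
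\end{equation}
By Lemma~\ref{local} and (\ref{nudef}), $w\psi(Y,\gamma)$ restricts to
$\nu(w\omega)e^{cw\omega}/D$. Substitute this in (\ref{sum}) and replace $t$ by
$-t$. Since $\tR(-t)=(-1)^N\tR(t)$, the result is
\[ \tR\cdot\ch M(\lambda)=\sum_{(w\omega,\alpha)>0}
\sgn(w)\,\nu(w\omega)\,e^{w(\lambda+\trho)}. \]
On $\ft$ the summand is unchanged when $w$ is replaced by $s_\alpha w$, and it
is zero if $(w\omega,\alpha)=0$. This gives (\ref{weyl}). Finally, for $G_2$
the case $\lambda=0$ of (\ref{gtwo}) shows that $\nu(\alpha)=-1$.
\end{proof}

Dividing (\ref{weyl}) by $D$ and using (\ref{one}) gives a branching rule. Let
$\wp$ be the partition function of the restrictions of $\Gamma$ to $\ft$. Then
the irreducible $\og$-module with highest weight $\mu$ occurs in $M(\lambda)$
with multiplicity
\[ \frac12\sum_{w\in W}\sgn(w)\,\nu(w\omega)\,
\wp\big(w(\lambda+\trho)-\mu-\trho\big). \]

In types $D$ and $E$ our assumption on $\alpha$ is necessary. Equations
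(\ref{sum}) and (\ref{term}) hold for any long simple root. The term of
$\tR\cdot\ch M(\lambda)$ coming from $w\in W_\omega$ is
$\sgn(w)e^{w(\lambda+\rho)-\sigma/2}$. Suppose (\ref{weyl}) held with some
constant coefficients and with $\rho-\eta$ in place of $\trho$. Then
$w\eta\equiv\sigma/2$ modulo $\alpha$ for all $w\in W_\omega$, so $\eta$ is a
multiple of $\omega$. Hence $(\sigma,\beta-\beta')=0$ for any two neighbours
$\beta,\beta'$ of $\alpha$. Now
\[ 2(\sigma,\beta-\beta')=\sum_{\delta>0}(\delta,\alpha)^2(\delta,\beta-\beta'), \]
and as in Lemma~\ref{form} only the roots of a subdiagram $D_k$ containing
$\alpha,\beta,\beta'$ contribute. If $\alpha$ is neither an end nor the branch
point, we can take it to be the second node of $D_k$ with $k\ge5$. The sum is
then $\pm4(k-4)$, which is not zero.

\subsection{Dimensions}
Let $p_1,\dots,p_r$ be basic invariants of $W$ in order of increasing degree.
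Weyl's dimension formula for $\fg$ is a ratio of two values of the Jacobian
$\det(dp_1,\dots,dp_r)$. For $\tg$ we replace the last column by $\omega$ and
put
\[ J=\det(dp_1,\dots,dp_{r-1},\omega). \]

\begin{thm}\label{dimension}
Let $\fg$ be simply laced and let $\lambda$ be dominant.
\begin{enumerate}
\item We have $\dim M(\lambda)=J(\lambda+\trho)/J(\trho)$.
\item If $\alpha$ is the branch point and $(\lambda,\alpha)=0$, then
\[ \dim M(\lambda)=\prod_{\beta\in\tD}
\frac{(\lambda+\trho,\beta)}{(\trho,\beta)}. \]
The value of $\ch M(\lambda)$ at $2s\trho$ is obtained by replacing each factor
$y$, in the numerator and the denominator, by $\sinh(sy)$.
\item If $\fg$ is $E_6$, $E_7$ or $E_8$ and $t\in\ft$, then
\[ \tr_{M(\lambda)}(t^2)=
\frac{\dim M(\lambda)}{\dim\tg}\,(\lambda,\lambda+2\trho)\,(t,t). \]
\end{enumerate}
\end{thm}

\begin{proof}
Put $x=\lambda+\trho$. The right hand side of (\ref{weyl}) is
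$\sum_k(\omega,F_k(x,t))$, where
\[ F_k(x,t)=\frac1{2\,k!}\sum_{w\in W}\sgn(w)\,(wx,t)^k\,w^{-1}\alpha . \]
As a function of $x$, $F_k$ is a polynomial map $\fh\to\fh$ which satisfies
$F_k(wx)=\sgn(w)wF_k(x)$. Such maps can be identified with the invariant
differential forms of degree $r-1$. By Solomon's theorem \cite{solomon} they
are a free module over the invariants, with basis the products
$\bigwedge_{j\ne i}dp_j$. The coefficients of the $i$-th product have degree
$|\Delta^+|+1-\deg p_i$. The smallest degree occurs only for $i=r$. It equals
$N$, since $|\Gamma|+2$ and $\deg p_r$ are both the Coxeter number. Call this
basis element $F$, so that $(\omega,F)=J$.

It follows that $F_k=0$ for $k<N$ and that $F_N=g(t)F(x)$ for some polynomial
$g$. Taking $\lambda=0$ gives $g(t)J(\trho)=\prod_{\beta\in\tD}(\beta,t)$, which
is not zero. Comparing terms of degree $N$ in (\ref{weyl}) proves (1).

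In type $E$ we have $\deg p_r-\deg p_{r-1}\ge3$. So $F_{N+1}=0$ and
$F_{N+2}=g_2(t)(x,x)F(x)$. The Laplacian in $x$ sends $F_{N+2}$ to $(t,t)F_N$.
It annihilates $F$, which has the smallest degree, and so it sends $(x,x)F$ to
$(2r+4N)F$. Since $r+2N=\dim\tg$ we obtain
\[ \tR\cdot\ch M(\lambda)=J(x)g(t)\Big(1+\frac{(x,x)(t,t)}{2\dim\tg}\Big)
+O(t^{N+3}). \]
Dividing by the same equation for $\lambda=0$ proves (3).

In (2) we have $c=1$, so $\trho$ and $x$ both lie in $\ft$, and
$(\trho,\beta)>0$ for $\beta\in\tD$. Average (\ref{weyl}) over
$w\mapsto ws_\alpha$. Since $\omega-s_\alpha\omega=\alpha$, the right hand side
becomes
\[ S(x,t)=\frac14\sum_{w\in W}\sgn(w)\,(w\alpha,\alpha)\,e^{(wx,t)}. \]
This is symmetric in $x$ and $t$, and $S(\trho,t)=\tR(t)$. Hence
$S(x,2s\trho)=\tR(2sx)$, and the value of the character at $2s\trho$ is
$\tR(2sx)/\tR(2s\trho)$. Letting $s$ tend to zero gives the dimension.
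\end{proof}

\section{The magic square}
In this section we show that the dimension formulae of \cite{triality} hold at
$m=6$.

Let $\bB$ be $\bC$, $\bH$ or $\bO$. After complexification the triality
construction gives $E_6$, $E_7$ or $E_8$ as
\[ \fg=\tri(\bO)\oplus\tri(\bB)\oplus\bigoplus_{i=1}^3\bO_i\otimes\bB_i , \]
where the $\bO_i$ are the three eight dimensional representations of
$\tri(\bO)=D_4$. We take this $D_4$ to be given by the branch point $\alpha$
and its three neighbours. Then $\tg$ is the entry of (\ref{magic}) with $m=6$.

Let $\fa\subset\fh$ be the orthogonal complement of the roots of $D_4$. This is
a Cartan subalgebra of $\tri(\bB)$. Let $\Phi_1$ be the positive roots of
$\tri(\bB)$ and let $\Sigma$ be the positive weights of the $\bB_i$, which have
square length one. Then $\Phi=\Phi_1\cup\Sigma$ is the set of positive roots of
a root system of type $A_2$, $C_3$ or $F_4$. Put
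\[ \rho_m=\frac12\sum_{\beta\in\Phi_1}\beta+\frac m2\sum_{\beta\in\Sigma}\beta . \]
Let $\lambda$ be a dominant integral weight of $\fg$ which lies in $\fa$. These
weights form a cone of rank two, three or four. Define
\begin{equation}\label{lm}
d_m(\lambda)=\prod_{\beta\in\Phi}\frac{(\lambda+\rho_m,\beta)}{(\rho_m,\beta)}
\ \prod_{\beta\in\Sigma}\ \prod_{i=0}^{(\lambda,\beta)-1}
\frac{(\rho_m,\beta)+m/2+i}{(\rho_m,\beta)+1-m/2+i}.
\end{equation}
This is the formula of \cite{triality}, with the binomial coefficients written
out. For $m=1,2,4,8$ it gives the dimension of the irreducible module with
highest weight $\lambda$ for the corresponding entry of (\ref{magic}).

\begin{thm}\label{square}
In each of the three rows, $\dim M(\lambda)=d_6(\lambda)$ for every dominant
integral weight $\lambda\in\fa$.
\end{thm}

\begin{proof}
Use the usual coordinates $\varepsilon_1,\dots,\varepsilon_4$ for $D_4$, so
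that $\alpha=\varepsilon_2-\varepsilon_3$. Then
\[ \rho=(3,2,1,0)+\rho_8,\qquad \omega=(1,1,0,0)+\omega_{\fa} \]
with $\omega_{\fa}\in\fa$. First we find $\omega_{\fa}$. A simple root $\beta$
of $\Phi$ is the restriction of a simple root of $\fg$ outside $D_4$, and that
root is orthogonal to $\omega$. Its $D_4$ component is zero if
$\beta\in\Phi_1$, and is the lowest weight of some $\bO_i$ if $\beta\in\Sigma$.
So $(\omega_{\fa},\beta)$ is $0$ in the first case and $1$ in the second. The
sum of the elements of $\Sigma$ has the same inner products, because $s_\beta$
permutes $\Sigma\setminus\{\beta\}$. Hence $\omega_{\fa}=\rho_8-\rho_6$, and
\[ \trho=(2,1,1,0)+\rho_6 . \]

Now apply Theorem~\ref{dimension}(2). The roots of $D_4$ are orthogonal to
$\lambda$ and contribute nothing. Each $\beta\in\Phi_1$ lies in $\tD$ and
contributes $(\lambda+\rho_6,\beta)/(\rho_6,\beta)$. Each $\beta\in\Sigma$ is
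the restriction of eight positive roots $\beta+\mu$, where $\mu$ runs over the
weights of some $\bO_i$. Both $\alpha$ and $(2,1,1,0)$ are fixed by triality,
so we may take these weights to be $\pm\varepsilon_j$. Six of the eight roots
lie in $\tD$, and they are given by
\[ \begin{array}{c|cccccc}
\mu & \varepsilon_1 & \varepsilon_3 & \varepsilon_4 & -\varepsilon_4
& -\varepsilon_2 & -\varepsilon_1 \\ \hline
(\alpha,\mu) & 0 & -1 & 0 & 0 & -1 & 0 \\
(\trho,\mu) & 2 & 1 & 0 & 0 & -1 & -2
\end{array} \]
Put $y=(\rho_6,\beta)$ and $k=(\lambda,\beta)$. Then these six roots contribute
\[ \frac{y+k}{y}\prod_{j=-2}^{2}\frac{y+k+j}{y+j}
=\frac{y+k}{y}\prod_{i=0}^{k-1}\frac{y+3+i}{y-2+i}, \]
which is the contribution of $\beta$ to (\ref{lm}) at $m=6$.
\end{proof}

So the number six enters because $\tD$ contains six of the eight weights of the
octonions. On $\ft$ these are the weights of the sextonions. The same
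calculation shows that the $q$-analogue of (\ref{lm}) at $m=6$ is a
specialisation of the character of $M(\lambda)$.

\subsection{Exceptional series}
For $E_8$ the cone in Theorem~\ref{square} is generated by $\omega_8$,
$\omega_7$, $\omega_6$ and $\omega_1$. These are the highest weights of the
representations $\fg$, $X_2$, $X_3$ and $Y_2^*$ of Deligne's series
\cite{deligne,cdm}. So all Cartan products of these four modules for
$E_{7\frac12}$ have the dimensions which the series predicts.

The three ends of the Dynkin diagram give three more families of modules for
$E_{7\frac12}$, each indexed by all dominant weights of $E_8$. Some values are
given below. By Theorem~\ref{dimension}(3), the last row is related to the
Dynkin index in the same way as the Casimir value of a simple Lie algebra.
\[ \begin{array}{c|cccc|ccc}
\alpha & \alpha_4 & \alpha_4 & \alpha_4 & \alpha_4
& \alpha_8 & \alpha_1 & \alpha_2 \\
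\lambda & \omega_8 & \omega_7 & \omega_6 & \omega_1
& \omega_8 & \omega_1 & \omega_2 \\ \hline
\dim M(\lambda) & 190 & 17765 & 1089270 & 2640 & 57 & 1045 & 38760 \\
(\lambda,\lambda+2\trho) & 48 & 96 & 144 & 76 & 40 & 72 & 112
\end{array} \]
These are the dimensions and Casimir values of the seven fundamental
representations proposed in \cite{lsw}. The three which are called fermionic
there come from the three ends of the diagram of $E_8$.

Theorem~\ref{main} also gives characters for the entry $C_3.H_{14}$ in the
first row of the extended square. It does not apply to the entry
$D_6.H_{32}.H_{44}$, where the sextonion row meets the sextonion column, since
this is not the intermediate algebra of a simple Lie algebra.

\end{document}
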